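\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{Rem}[theorem]{Remark}

\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Det}{\mathbf{Det}}
\newcommand{\RAT}{\mathbf{RAT}_\omega}
\newcommand{\ONE}{\mathbf{ONE}_\omega}
\newcommand{\qin}{q_{\mathrm{in}}}
\newcommand{\qw}{q_{\mathrm{wait}}}
\newcommand{\qe}{q_{\mathrm{err}}}
\newcommand{\qo}{q_{\mathrm{out}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}

\title{{\bf Infinite Games Specified by One-State and by Deterministic 2-Tape Automata}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
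\maketitle

\begin{abstract}
\noindent Finkel showed that all Gale-Stewart games specified by 2-tape B\"uchi automata are determined if and only if effective analytic determinacy holds, that is, if and only if $0^\sharp$ exists. We prove that this equivalence already holds for automata with a single state. The winning set is then the $\om$-power $R^\om$ of a finite set $R$ of pairs of words, and no acceptance condition is involved.
\begin{enumerate}
\item Every effective analytic game is equivalent to a game $G(R^\om)$, where $R$ is a finite set of pairs of binary words and only two pairs of $R$ have an empty component.
\item These bounds are optimal. If one alphabet is unary, or if at most one pair has an empty component, then $R^\om$ is Borel and its game is determined in ZFC.
\end{enumerate}
We then answer the two questions left open by Finkel on deterministic 2-tape B\"uchi automata. Deciding whether Player 1 wins is $\Sigma_1^1$-complete, and she may have a winning strategy without having a hyperarithmetical one.
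\end{abstract}

\section{Introduction}

The interaction between a reactive program and its environment is commonly modelled by a Gale-Stewart game $G(A)$. Two players take turns in choosing letters, and Player 1 wins if the resulting infinite word lies in $A$. When $A$ is given by a finite machine, one wants to know whether the game is determined, who wins it, and how complicated a winning strategy has to be. For regular $\om$-languages, B\"uchi and Landweber \cite{BL69} showed that the winner is computable and wins with finite memory. Walukiewicz \cite{Wal01} obtained analogous results for deterministic pushdown automata.

Non-determinism together with unbounded memory changes the picture. By theorems of Martin and Harrington \cite{Har78,Jech}, the determinacy of all effective analytic games, written $\Det(\Sigma_1^1)$, is equivalent to the existence of $0^\sharp$. Finkel proved that $\Det(\Sigma_1^1)$ is equivalent to the determinacy of the games specified by real-time 1-counter B\"uchi automata \cite{Fin13}, and then to that of the games specified by 2-tape B\"uchi automata \cite{Fin16}. Later, Li and Tanaka \cite{LT17} studied the logical strength of pushdown games under various acceptance conditions, and Finkel proved a similar equivalence for Wadge games between Petri nets, see \cite{FS21}. To our knowledge, the theorem on 2-tape automata has not been strengthened since \cite{Fin16}. Its proof uses the states and the B\"uchi condition in an essential way, both to simulate a counter automaton and to recognize incorrect codes.

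We show in this paper that both can be dispensed with. A 2-tape automaton with one state is just a finite set $R$ of pairs of words. It accepts the set $R^\om$ of those pairs of infinite words which are infinite products of elements of $R$. Call a pair \emph{erasing} if one of its components is empty. We prove the following results.

\begin{enumerate}
\item $\Det(\Sigma_1^1)$ holds if and only if $G(R^\om)$ is determined for every finite set $R$ of pairs of binary words with exactly two erasing pairs (Theorem \ref{main}). There is even a single such set $R$ whose game is determined if and only if $0^\sharp$ exists.
\item The number of states, the size of each alphabet and the number of erasing pairs are all as small as possible (Proposition \ref{optimal}).
\end{enumerate}

Two obstacles have to be overcome. Without an acceptance condition, a run which looks for a coding error cannot be obliged to find one, so each search has to end by itself on correct inputs. With a single state, the automaton does not know whether it is at the beginning of its input, so that Player 1 might restart it and Player 2 might start it in the middle of a computation. We deal with the second obstacle by using the order of the moves. A player can copy a letter from one tape to the other only if it has already been written, and this lets the game compare the positions of the two heads.

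The same idea applies to deterministic 2-tape B\"uchi automata, whose games are Borel and hence determined. Finkel asked at the end of \cite{Fin16} whether their winner is decidable, and whether one can compute a winning strategy given by a transducer. Both answers are negative.

\begin{enumerate}
\item Every $\Pi_2^0$ game on the Cantor space is equivalent to a game specified by a deterministic 2-tape B\"uchi automaton (Theorem \ref{det}).
\item For these automata it is $\Sigma_1^1$-complete to decide whether Player 1 wins, and there is one for which she wins but has no hyperarithmetical winning strategy (Theorem \ref{det2}).
\end{enumerate}

L\"oding and Spinrath \cite{LS19} had shown that equivalence is undecidable for these automata. On the other hand, Filiot, Jecker, L\"oding and Winter \cite{FJLW16} solved a synthesis problem for deterministic rational relations on finite words, in which each player owns one tape. Here, as in \cite{Fin16}, both players write on both tapes.

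Several ingredients are borrowed. From \cite{Fin13,Fin16} we take the plan of making Player 2 responsible for a coding and of accepting the plays in which he spoils it. Recording a state by the place where a fixed word is cut is a classical device in the morphic representation of regular languages and transductions, see \cite{KL83,LL83}. Comparing successive configurations with two heads, and letting one player challenge the other, are standard in undecidability proofs.

Section 2 fixes the notation. Section 3 treats automata with one state and Section 4 deterministic automata. Section 5 contains some concluding remarks.

\section{Recall of some known notions}

All alphabets are finite, and $\eps$ is the empty word. The letters of a word $x$ are $x(1),x(2),\ldots$, and $x[n]$ is its prefix of length $n$. We identify $(\Sigma\times\Gamma)^\om$ with $\Sigma^\om\times\Gamma^\om$.

\begin{defi}
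A 2-tape B\"uchi automaton over $\Sigma$ and $\Gamma$ has a finite set $K$ of states, an initial state, a set $F\subseteq K$ of accepting states, and a finite set of transitions $(q,u,v,q')\in K\times\Sigma^\star\times\Gamma^\star\times K$. A \emph{run} on $(y,w)\in\Sigma^\om\times\Gamma^\om$ is a finite or infinite sequence of consecutive transitions, starting in the initial state, such that the product of the words $u$ is a prefix of $y$ and the product of the words $v$ is a prefix of $w$. The run is \emph{complete} if these products are $y$ and $w$. The pair is accepted if some complete run visits $F$ infinitely often.
\end{defi}

We write $L(\cA)$ for the relation accepted by $\cA$, and $\RAT$ for the class of these relations. The two projections of a relation in $\RAT$ are regular $\om$-languages \cite{GN84}, and regular $\om$-languages are Borel.

An automaton whose only state is accepting is given by a finite set $R\subseteq\Sigma^\star\times\Gamma^\star$. We may assume that $(\eps,\eps)\notin R$. The automaton accepts
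$$R^\om=\{(u_1u_2\cdots,\,v_1v_2\cdots)\in\Sigma^\om\times\Gamma^\om \mid (u_i,v_i)\in R \text{ for all } i\}.$$
Both components are required to be infinite, as they are for every relation in $\RAT$.

An automaton is \emph{deterministic} if each state is assigned one of the two tapes, each transition from this state reads exactly one letter of that tape and nothing on the other, and the state and the letter determine at most one transition (compare \cite{LS19}).

We use the following normal forms for lightface classes, see \cite{Rog67}. A set $A\subseteq\{0,1\}^\om$ is $\Pi_2^0$ if $A=\{x\mid\forall n\,\exists r\ (n,x[r])\in S\}$ with $S$ recursive. It is $\Sigma_1^1$, or effective analytic, if
$$A=\{x\mid \exists \varphi\in\mathbb{N}^\om\ \forall n\geq 1\ \ (x[n],\varphi[n])\in T\}$$
with $T$ recursive. The definitions for other alphabets are the same, and $\RAT\subseteq\Sigma_1^1$. A construction ``from $A$'' is effective in an index of $S$ or $T$. We work in ZFC.

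\section{Gale-Stewart games specified by one-state automata}

\begin{defi}
Let $B\subseteq X^\om$. The game $G(B)$ is played in rounds $0,1,2,\ldots$ In each round Player 1 chooses a letter of $X$, and then Player 2 does. Player 1 wins if the $\om$-word formed by all these letters is in $B$, and Player 2 wins otherwise. The game is \emph{determined} if one player has a winning strategy. For a class $\mathcal{C}$, the statement $\Det(\mathcal{C})$ says that $G(B)$ is determined for all $B\in\mathcal{C}$.

Two games are \emph{equivalent} if every winning strategy for a player in either game computes a winning strategy for the same player in the other game.
\end{defi}

Borel games are determined by Martin's theorem \cite{Kec95}. The statement $\Det(\Sigma_1^1)$ has the same strength whether the alphabet is $\mathbb{N}$ or $\{0,1\}$, see \cite[Section 3]{Fin16}. Our starting point is the main result of that paper.

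\begin{theorem}[Finkel \cite{Fin16}]
$\Det(\Sigma_1^1)\Longleftrightarrow\Det(\RAT)$.
\end{theorem}

Let $\ONE$ be the class of relations $R^\om$, where $R$ is a finite subset of $\{0,1\}^+\times\{0,1\}^\star$ containing exactly two pairs with an empty second component. We shall prove the following.

\begin{theorem}\label{main}
$\Det(\Sigma_1^1)\Longleftrightarrow\Det(\ONE)$.
\end{theorem}

The theorem will follow from a statement about individual games.

\begin{Pro}\label{transfer}
From a $\Sigma_1^1$ set $A\subseteq\{0,1\}^\om$ one can construct a finite set $R$ such that $R^\om\in\ONE$ and the games $G(A)$ and $G(R^\om)$ are equivalent.
\end{Pro}

We begin with a criterion for equivalence. Fix a recursive sequence of rounds $r_0<r_1<\cdots$ and a map which assigns a bit to each letter of $X$. A play $\rho\in X^\om$ then determines a word $x(\rho)\in\{0,1\}^\om$, whose letters of ranks $2n+1$ and $2n+2$ are the bits of the two moves of round $r_n$. A \emph{routine} for a player is a recursive rule which computes each move of this player from the earlier moves, except that in the rounds $r_n$ it also receives a bit, chosen freely, and returns a move having that bit.

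\begin{lem}\label{routine}
Let $A\subseteq\{0,1\}^\om$ and $B\subseteq X^\om$. Suppose that each player has a routine, and that:
\begin{enumerate}
\item if Player 1 follows her routine in $\rho$ and $x(\rho)\in A$, then $\rho\in B$;
\item if Player 2 follows his routine in $\rho$ and $\rho\in B$, then $x(\rho)\in A$.
\end{enumerate}
Then $G(A)$ and $G(B)$ are equivalent.
\end{lem}

\begin{proof}
A player who has a winning strategy in $G(A)$ wins $G(B)$ by following the routine with the bits supplied by this strategy.

Conversely, let $\sigma$ be a winning strategy for Player 1 in $G(B)$. To play $G(A)$, she simulates a play $\rho$ of $\sigma$ against the routine of Player 2. In round $r_n$ of the simulation she plays in $G(A)$ the bit of the move of $\sigma$, and she passes her opponent's reply to the routine. The play of $G(A)$ is $x(\rho)$. As $\rho\in B$, we get $x(\rho)\in A$ by (2). The argument for Player 2 is symmetric and uses (1).
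\end{proof}

We next define a coding of computations. Let $\cM$ be a deterministic Turing machine which never halts and has one tape, with squares $0,1,2,\ldots$ Each square has a read-only input track and an initially blank work track. On input $x\in\{0,1\}^\om$, the input track holds an end marker in square $0$ and the pair
$$\xi_n=(x(2n+1),x(2n+2))$$
in square $n+1$. The head starts in square $0$. We describe a square by one letter, which records its two tracks and, if it is scanned, the state.

At time $n$ the head has not gone beyond square $n$. Let $t_n$ be the word which describes the squares $0,\ldots,n$ at time $n$. Let $\Lambda$ consist of the letters describing squares and of two more letters, $\Box$ and the \emph{marker} $\#$. The \emph{history} of $x$ is
$$h(x)=\#\,B_0B_1B_2\cdots,\qquad\text{where } B_n=t_n\,\Box^{2^n}\,\#.$$
The \emph{block} $B_n$ has length $\ell_n=n+2+2^n$. The markers are the letters of ranks $p_0=1$ and $p_{n+1}=p_n+\ell_n$. These numbers do not depend on $x$. We shall use three facts.

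\begin{enumerate}
\item[(H1)] The $\ell_n$ are pairwise distinct and $\ell_0+\cdots+\ell_n\leq 3\ell_n$.
\item[(H2)] The letter $h(x)(p)$ can be computed from the pairs $\xi_n$ with $p_n<p$.
\item[(H3)] For $i\in\{0,1\}$ there is a deterministic finite transducer $P_i$ which, given $\xi_n$ in its finite control, transforms $B_n$ into $B_{n+i}$. Each of its steps reads a non-empty word and writes a non-empty word, and it stops after reading a marker.
\end{enumerate}

Fact (H1) follows from $2\ell_{n+1}-3\ell_n=2^n-n>0$. Fact (H2) holds because $t_n$ depends only on $\xi_0,\ldots,\xi_{n-1}$. For (H3), let $P_0$ copy its input letter by letter. The transducer $P_1$ uses the fact that the new description of a square depends only on the old descriptions of this square and of its neighbours. Its first step reads two letters, and each later step reads one. The step which reads square $r+1$ of $t_n$ writes square $r$ of $t_{n+1}$. The step which reads the first $\Box$ writes squares $n$ and $n+1$ of $t_{n+1}$, using $\xi_n$, followed by $\Box\Box$. Each further $\Box$ produces $\Box\Box$, and $\#$ produces $\#$. On other inputs $P_1$ may block.

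Put $\Omega=\{0,1\}^2\times\Lambda$. For $w\in\Omega^\om$, let $z(w)\in\Lambda^\om$ be its second component. Let $x(w)$ be the input whose pair $\xi_n$ is the first component of $w(p_n)$, for every $n$. We call a pair $(y,w)\in\Lambda^\om\times\Omega^\om$ \emph{honest} if
$$y=z(w)=h(x(w)).$$
The next lemma eliminates the B\"uchi condition.

\begin{lem}\label{aut}
From a $\Sigma_1^1$ set $A\subseteq\{0,1\}^\om$ one can construct a machine $\cM$ and a 2-tape automaton $\cA$ over $\Lambda$ and $\Omega$, with initial state $\qin$ and two other distinguished states $\qw$ and $\qe$, which have the following properties.
\begin{enumerate}
\item[(a)] The transitions are the \emph{waiting loops} $(\qw,a,\eps,\qw)$, for $a\in\Lambda$, and \emph{proper} transitions, which read a non-empty word on each tape. No transition enters $\qin$ or leaves $\qe$. All $(\qin,a,b,\qw)$ with $a\in\Lambda$ and $b\in\Omega$ are transitions.
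\item[(b)] A pair is dishonest iff some run on it reaches $\qe$.
\item[(c)] An honest pair $(y,w)$ has a complete run iff $x(w)\in A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ define $A$ as in Section 2. Fix a recursive enumeration $s_0,s_1,\ldots$ of $\mathbb{N}^\star$, without repetition, in which each sequence comes after its proper prefixes. Given $x$, call $(j,k)$ an \emph{edge} if $s_k$ extends $s_j$ by one term and $(x[|s_k|],s_k)\in T$. Every edge satisfies $j<k$, and $x\in A$ iff there is an infinite path of edges starting from $0$. Put
$$e(j,k)=0^{\ell_j-1}1\;0^{\ell_{j+1}-1}1\;\cdots\;0^{\ell_{k-1}-1}1 .$$
This word shows the places of the markers in $B_j\cdots B_{k-1}$.

The machine $\cM$ has a special state $\qo$. It \emph{displays} a binary word $e$ when it is in this state and the work track immediately to the right of the head begins with $e\,\$$, where $\$$ is a work symbol. For $r=1,2,\ldots$ in turn, $\cM$ displays $e(j,k)$ for each edge $(j,k)$ with $k\leq r$. It enters $\qo$ at no other time. Thus each edge is displayed infinitely often. A word displayed at time $n$ lies in visited squares, so it appears within $t_n$.

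Besides the transitions listed in (a), the automaton $\cA$ has three kinds of behaviour.

\smallskip
\emph{Initial errors.} From $\qin$ it may read $p_3$ letters on each tape and go to $\qe$, provided that the two words read do not form the beginning of an honest pair.

\smallskip
\emph{Jumps.} From $\qw$ it may read on tape 1 a letter carrying $\qo$, then a non-empty sequence of letters with work symbols $0$ or $1$, then a letter with work symbol $\$$, and return to $\qw$. With each letter of the middle sequence it reads one letter on tape 2, which must be a marker iff the work symbol is $1$. The first and last letters on tape 1 are read in the same transitions as their neighbours, so that all these transitions are proper.

\smallskip
\emph{Tests.} A \emph{comparison of type $i$} begins just after a marker of tape 2, whose pair of bits has been stored. It runs $P_i$ with this pair on the next letters of $z(w)$. At each step it reads on tape 1 as many letters as $P_i$ writes. It \emph{fails} as soon as these letters differ from the output of $P_i$, and it \emph{succeeds} if $P_i$ stops without a failure. From $\qw$ the automaton may start a test of type $i\in\{0,1\}$, which has three stages.
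\begin{enumerate}
\item It repeatedly reads one letter on tape 1 together with one, two or three letters on tape 2. This stage ends with the first step which reads a marker on tape 1. The last letter read on tape 2 must then be a marker.
\item It performs a comparison of type $i$, which must succeed.
\item It performs a second comparison of type $i$, and goes to $\qe$ if this one fails.
\end{enumerate}
The run blocks when a requirement is not met, or when the second comparison succeeds. Property (a) is clear.

\smallskip
Suppose that $(y,w)$ is honest. There is no initial error. Each stage of a test is finite, since both tapes contain infinitely many markers. After the first stage the heads are at the beginnings of two blocks, say $B_r$ on tape 1 and $B_s$ on tape 2. If the first comparison succeeds then $B_r=B_{s+i}$, so $r=s+i$ by (H1). The second comparison therefore succeeds as well. Hence every test blocks, and no run reaches $\qe$.

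It follows that a complete run consists of a transition from $\qin$ to $\qw$ and of infinitely many jumps, separated by waiting loops. After the first transition, head 2 is at the beginning of $B_0$. If it is at the beginning of $B_{j'}$, then a jump along a display of $e(j,k)$ can be completed iff $j'=j$, by (H1), and it brings head 2 to the beginning of $B_k$. So a complete run gives an infinite path from $0$. Conversely, any such path can be followed by waiting each time for a display of its next edge. This proves (c).

\smallskip
Suppose now that $(y,w)$ is dishonest. Put $h=h(x(w))$ and $z=z(w)$, and let $p$ be least such that $y(p)\neq h(p)$ or $z(p)\neq h(p)$. If $p\leq p_3$, there is an initial error by (H2). Otherwise $p_n<p\leq p_{n+1}$ for some $n\geq 3$. Let $i=1$ if $y(p)\neq h(p)$, and $i=0$ otherwise. Put
$$D=\ell_0+\cdots+\ell_{n-2-i},$$
so that $1\leq D\leq 3\ell_{n-2}$. The automaton goes to $\qw$ and waits until exactly $\lceil D/3\rceil$ letters of $B_{n-2}$ remain on tape 1. It then starts a test of type $i$, and reads exactly $D$ letters on tape 2 during the first stage. The heads are now at the beginnings of $B_{n-1}$ and $B_{n-1-i}$, so the first comparison succeeds.

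If $i=1$, the second comparison runs $P_1$ on the correct block $B_{n-1}$ of tape 2. Its output $B_n$ disagrees with $y$ at rank $p$. If $i=0$, the second comparison reads $y$ and $z$ side by side from rank $p_n+1$. It meets no marker before rank $p$, and $y(p)\neq z(p)$. In both cases the run reaches $\qe$. This proves (b).
\end{proof}

We now eliminate the states of $\cA$. Let $K$ be its set of states and let $\Lambda=\{a_1,\ldots,a_k\}$. Let $d$ be the greatest length of a word read on tape 2 by a transition. Choose $c\geq 3$ and a surjection from $\{0,1\}^{c-2}$ onto $\Lambda$. Choose $m>\max(|K|,\,c(d+1))$, and put
$$u_0=1\,0^{m-1},\qquad u_1=11\,0^{m-2},\qquad \kappa(a_i)=u_0\,u_1u_1\,u_0^{\,i}\,u_1\,u_0^{\,k-i}.$$
The \emph{codewords} $\kappa(a_i)$ are distinct and have the same length $N=(k+4)m$. We extend $\kappa$ to words, and put $V=\kappa(\Lambda^\om)$.

Fix an injection $o:K\to\{0,\ldots,m-2\}$ with $o(\qw)=0$, and let $\pi_q$ be the prefix of $u_0$ of length $o(q)$. A state $q$ will be represented by a cut made $o(q)$ letters after the beginning of a codeword. For a proper transition $\delta=(q,u,v,q')$, define the word $g_\delta$ by
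$$\pi_q\,g_\delta=\kappa(u)\,\pi_{q'}\ \text{ if } q\neq\qin,\qquad\qquad g_\delta=\kappa(u)\,\pi_{q'}\ \text{ if } q=\qin .$$

By \emph{position} $t$ of an infinite binary word we mean the place after its first $t$ letters. A finite word has \emph{phase} $t\in\{0,\ldots,N-1\}$ if it occurs in some word of $V$ at a position congruent to $t$ modulo $N$. A word of length $2N$ is \emph{free} if it has no phase or has phase $o(\qe)$. A position is \emph{free} if the $2N$ letters which follow it form a free word.

\begin{lem}\label{phase}
\begin{enumerate}
\item Every phase of $u_0$ or of $u_1$ is a multiple of $m$.
\item The only phase of $u_1u_1$ is $m$. A word of length at least $2N-1$ has at most one phase.
\item If $\delta$ is a proper transition from a state $q\neq\qin$, then the only phase of $g_\delta$ is $o(q)$.
\item Among any $N$ consecutive positions of any $f\in\{0,1\}^\om$, at least one is free.
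\end{enumerate}
\end{lem}

\begin{proof}
In a product of words $u_0$ and $u_1$, the patterns $10^{m-1}$ and $11$ can only begin where a factor begins. This gives (1). In a word of $V$, two factors $u_1$ are adjacent only as the second and third factors of a codeword. Moreover, every subword of $2N-1$ consecutive letters contains a codeword. This gives (2). The word $g_\delta$ has phase $o(q)$ and contains $u_1u_1$, which gives (3).

For (4), suppose that none of the $N$ positions is free. Each of the corresponding words of length $2N$ then has exactly one phase. Two successive ones overlap in $2N-1$ letters, so by (2) the phase increases by $1$ modulo $N$ from each to the next. Hence one of them has phase $o(\qe)$, a contradiction.
\end{proof}

In a game over $\{0,1\}\times\{0,1\}$, each round adds two letters to each tape, the first by Player 1 and the second by Player 2. For a binary word $g=g(1)g(2)\cdots$, we write $\widehat g=0\,g(1)\,0\,g(2)\cdots$. This is what appears on tape 1 while Player 1 writes zeros and Player 2 writes $g$.

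We divide tape 2 into \emph{cells} of $c$ rounds. A cell is thus a word of length $2c$, and cell number $p\geq 0$ begins in round $pc$. The \emph{flag} of a cell is its first letter. Its \emph{value} is the following element of $\Omega$. The pair of bits consists of the two letters of its second round. The letter of $\Lambda$ is the one coded by the letters of Player 2 in its last $c-2$ rounds.

For $v\in\Omega^+$, let $C(v)$ be the finite set of products of cells with flag $0$ whose sequence of values is $v$. For $s\in\{0,1\}$, let $H_s$ be the set of cells with flag $1$ whose third letter is $s$. The set $R$ consists of the following pairs.
\begin{enumerate}
\item[(R1)] $(\widehat{u_0},\eps)$ and $(\widehat{u_1},\eps)$.
\item[(R2)] $(\widehat{g_\delta},\gamma)$, where $\delta=(q,u,v,q')$ is proper, $q\neq\qin$ and $\gamma\in C(v)$.
\item[(R3)] $(\widehat g,\gamma)$, where $2N\leq|g|<3N$, the word $g[2N]$ is free, and $\gamma$ is a cell with flag $0$.
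\item[(R4)] $(1s\,\widehat{g_\delta},\,\eta\gamma)$, where $\delta=(\qin,u,v,q')$, $s\in\{0,1\}$, $\eta\in H_s$ and $\gamma\in C(v)$.
\item[(R5)] $(1s\,\widehat g,\,\eta)$, where $2N\leq|g|<3N$, the word $g[2N]$ is not a product of two codewords, $s\in\{0,1\}$ and $\eta\in H_s$.
\end{enumerate}
We call the pairs (R1)--(R3) \emph{ordinary} and the pairs (R4)--(R5) \emph{opening}. The set $R$ is finite and computable from $A$, and $R^\om\in\ONE$. Every pair covers whole rounds on tape 1 and whole cells on tape 2. It covers at least $m$ rounds on tape 1 and at most $c(d+1)<m$ rounds on tape 2. Therefore:
\begin{equation}\label{lag}
\text{every pair of $R$ covers more rounds on tape 1 than on tape 2.}
\end{equation}

We shall apply Lemma \ref{routine} with $r_n=p_nc+1$, the bit of a move being its letter on tape 2. Given a play $\rho$, let $w(p)$ be the value of cell $p$, for $p\geq 1$. Then $x(\rho)=x(w)$.

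\medskip
\emph{The routine of Player 1} is as follows. In round $0$ she writes $1$ on both tapes. In round $1$ she writes on tape 2 the letter $s$ which Player 2 wrote on tape 1 in round $0$. All her other letters are $0$, apart from her free bits.

\begin{lem}\label{p1}
If Player 1 follows her routine in $\rho$ and $x(\rho)\in A$, then $\rho\in R^\om$.
\end{lem}

\begin{proof}
Tape 1 has the form $1s\widehat f$ with $f\in\{0,1\}^\om$. Tape 2 consists of a cell of $H_s$ followed by cells with flag $0$.

Suppose that a product of pairs of $R$ matches the beginning of $\rho$, covers cell $0$, and ends at a free position $t$ of $f$. By Lemma \ref{phase}(4), a pair (R3) extends it by one cell and up to a free position in $[t+2N,\,t+3N)$. This can be repeated forever, so $\rho\in R^\om$. Hence it is enough to reach a free position.

Assume first that $f\notin V$. Cut $f$ into words of length $N$, and let $n\geq0$ be the number of codewords which precede the first non-codeword. If $n\leq 1$, a pair (R5) reaches a free position. If $n\geq 2$, the pair (R4) of a transition $(\qin,a,w(1),\qw)$ reaches position $N$, and pairs (R1) lead on to position $(n-1)N$. The next $2N$ letters are a codeword followed by a non-codeword. By Lemma \ref{phase}(2) the phase of this word could only be $0$, which is impossible. So the position is free.

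Assume now that $f=\kappa(y)$. Every run of $\cA$ on $(y,w)$ gives a product of pairs which matches $\rho$. The first transition gives a pair (R4), a waiting loop gives $k+4$ pairs (R1), and any other transition gives a pair (R2). When the run has read $n\geq1$ letters of $y$ and is in state $q$, the product ends at position $nN+o(q)$ of $f$. If $(y,w)$ is dishonest, some run reaches $\qe$, and the corresponding position is free. If $(y,w)$ is honest, there is a complete run because $x(w)\in A$, and the corresponding infinite product is $\rho$.
\end{proof}

\emph{The routine of Player 2} is as follows, where $x=x(\rho)$. In the last $c-2$ rounds of each cell $p\geq1$ he writes on tape 2 a code of $h(x)(p)$. His other letters on tape 2 are $0$, apart from his free bits. On tape 1 he writes the word $0\,\kappa(h(x))$, with at most one exception.

The exception concerns the first round $i\geq 1$, if any, in which Player 1 writes $1$ on tape 1. Suppose that some cell $p\geq 1$ with $pc<i$ has flag $1$, and take the least such $p$. Then in round $i$ he writes on tape 1 the opposite of the third letter of cell $p$.

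This rule uses only earlier moves. The third letter of cell $p$ is written by Player 1 in round $pc+1\leq i$. By (H2), the letter $h(x)(p)$ is known when round $pc$ begins. Its codeword begins on tape 1 in round $1+(p-1)N$, which is at least $pc$ if $p\geq 2$, and $h(x)(1)$ is always $\#$.

\begin{lem}\label{p2}
If Player 2 follows his routine in $\rho$ and $\rho\in R^\om$, then $x(\rho)\in A$.
\end{lem}

\begin{proof}
Fix a factorization of $\rho$ into pairs of $R$. Put $x=x(\rho)$ and $y=h(x)$.

\emph{The first factor is opening.} Otherwise its first component is a word $\widehat g$, so the exception does not occur in the rounds which it covers. Thus $g$ is a prefix of $0\,\kappa(y)$. Codewords end with $0$, so $g$ has phase $N-1$. This number is neither a multiple of $m$ nor a value of $o$. Items (1), (3) and (2) of Lemma \ref{phase} now exclude (R1), (R2) and (R3) respectively.

\emph{No other factor is opening.} Otherwise consider the second opening factor. Say that it begins in round $i$ on tape 1 and with cell $p$ on tape 2. Then $p\geq 1$, and $pc<i$ by (\ref{lag}). The factors between the two opening ones are ordinary. Hence $i$ is the first positive round in which Player 1 writes $1$ on tape 1, and $p$ is the first positive index of a cell with flag $1$. By the exception, the letter of Player 2 on tape 1 in round $i$ differs from the third letter of cell $p$. But these two letters are equal in every opening pair.

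Consequently the exception never occurs. Tape 1 is $10\widehat f$ with $f=\kappa(y)$, and the pair $(y,w)$ is honest. We now read off a run of $\cA$ on $(y,w)$ from the factorization.

The first factor is not of kind (R5), since $f\in V$. So it is of kind (R4) and gives the first transition. Suppose that the factors examined so far correspond to a run which has read $n$ letters of $y$ and is in state $q$. They end at position $nN+o(q)$ of $f$. Since all of tape 2 has to be covered, they are followed by finitely many pairs (R1), possibly none, and then by a pair (R2) or (R3). Let $q'$ be the source of the transition in case (R2), and let $q'=\qe$ in case (R3). As $f\in V$, Lemma \ref{phase} shows that this pair begins at a position congruent to $o(q')$ modulo $N$.

If there is no pair (R1), then $o(q)=o(q')$ and $q=q'$. If there is one, then $o(q)$ and $o(q')$ are multiples of $m$ by Lemma \ref{phase}(1), so $q=q'=\qw$. The pairs (R1) then cover a whole number of codewords and correspond to waiting loops. In both cases the run has arrived in $q'$. By Lemma \ref{aut}(b) we have $q'\neq\qe$. So the pair is of kind (R2), and its transition extends the run, because distinct letters have distinct codewords.

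In this way we obtain a complete run on the honest pair $(y,w)$. By Lemma \ref{aut}(c), $x\in A$.
\end{proof}

\noindent{\bf End of Proof of Proposition \ref{transfer} and Theorem \ref{main}.} Lemmas \ref{p1} and \ref{p2} are the two hypotheses of Lemma \ref{routine}, so $G(A)$ and $G(R^\om)$ are equivalent. Hence $\Det(\ONE)$ implies that all $\Sigma_1^1$ games over $\{0,1\}$ are determined, which is $\Det(\Sigma_1^1)$. The converse holds because $\ONE\subseteq\RAT\subseteq\Sigma_1^1$. \hfill$\square$

\medskip
Several further results on 2-tape automata now carry over to automata with one state. In particular, the non-Borel relation of \cite{Fin03} has a counterpart in $\ONE$.

\begin{Cor}
In each of the following statements the relations can be taken in $\ONE$.
\begin{enumerate}
\item There is a finite set $R_\sharp$ such that $G(R_\sharp^\om)$ is determined iff $0^\sharp$ exists.
\item For each recursive ordinal $\alpha$ there is a finite set $R_\alpha$ such that $G(R_\alpha^\om)$ is determined iff $\aleph_\alpha^{\bf L}$ is countable.
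\item There is a recursive sequence of finite sets $R_n$ such that all games $G(R_n^\om)$ are determined and the set of $n$ for which Player 1 wins is $\Pi_2^1$-complete.
\item There is a finite set $R$ such that $R^\om$ is a complete analytic set.
\end{enumerate}
\end{Cor}

\begin{proof}
Effective analytic subsets of $\{0,1\}^\om$ with the properties (1), (2) and (3) are given in \cite[Section 3]{Fin16}. The first two come from Harrington \cite{Har78} and Stern \cite{Ste82}. It suffices to apply Proposition \ref{transfer} to them. For (4), take a $\Sigma_1^1$ set $A$ which is complete analytic, and let both players follow their routines with the bits of a word $x$. The play depends continuously on $x$. By Lemmas \ref{p1} and \ref{p2}, it lies in $R^\om$ iff $x\in A$.
\end{proof}

The number of states in Theorem \ref{main} cannot be lowered. We now show that the other two parameters cannot be lowered either.

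\begin{Pro}\label{optimal}
Let $R\subseteq\Sigma^\star\times\Gamma^\star$ be finite, and assume one of the following.
\begin{enumerate}
\item One of the alphabets $\Sigma$ and $\Gamma$ has only one letter.
\item $R$ contains at most one pair of the form $(u,\eps)$ and at most one pair of the form $(\eps,v)$.
\end{enumerate}
Then $R^\om$ is Borel, and so $G(R^\om)$ is determined.
\end{Pro}

\begin{proof}
In case (1), $R^\om$ can be identified with one of its projections, which is a regular $\om$-language.

In case (2), let $E$ be the set of pairs $(y,z)$ such that, for every $n$, some product of $n$ elements of $R$ consists of a prefix of $y$ and a prefix of $z$. This set is closed and contains $R^\om$. If $(y,z)\in E$, K\"onig's lemma gives an infinite sequence of elements of $R$ all of whose partial products are such pairs of prefixes. If this sequence does not cover $z$, then it ends by repeating the unique pair $(u,\eps)$, so $y$ is ultimately periodic. The symmetric statement holds if it does not cover $y$. Hence $R^\om$ and $E$ agree on the pairs in which neither component is ultimately periodic.

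There are only countably many ultimately periodic words. If $y$ is one of them, an automaton can keep the current suffix of $y$ in its finite control. So $R^\om\cap(\{y\}\times\Gamma^\om)$ is in $\RAT$. Its second projection is regular, and therefore the set itself is Borel. The same holds for an ultimately periodic second component. Thus $R^\om$ is Borel.
\end{proof}

\section{Games specified by deterministic 2-tape automata}

The relation accepted by a deterministic 2-tape B\"uchi automaton is a $\Pi_2^0$ set. Indeed, it is defined by saying that for every $n$ the unique run eventually reads $n$ letters on each tape and makes $n$ visits to accepting states. As far as games are concerned, the converse is also true.

\begin{theorem}\label{det}
From a $\Pi_2^0$ set $A\subseteq\{0,1\}^\om$ one can construct a deterministic 2-tape B\"uchi automaton $\cD$ such that $G(A)$ and $G(L(\cD))$ are equivalent.
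\end{theorem}

\begin{proof}
Write $A=\{x\mid\forall n\,\exists r\ (n,x[r])\in S\}$. Let $\cM$ search for a suitable $r$ for $n=0,1,\ldots$ in turn, and pass through the state $\qo$ once after each success. With the coding of Section 3, we have $x\in A$ iff infinitely many letters of $h(x)$ carry $\qo$.

Both tapes of $\cD$ have the alphabet $(\Lambda\cup\{!\})\times\{0,1\}$, where $!$ is new. We call the two components of a letter its \emph{symbol} and its \emph{bit}. In this proof the rounds are numbered from $1$. We shall apply Lemma \ref{routine} with $r_n=p_n$, the bit of a move being its bit on tape 2. We write $x=x(\rho)$.

Let $y(p)$ and $z(p)$ be the symbols which Player 1 writes in round $p$ on tapes 1 and 2. A \emph{challenge} is a round in which the symbol of Player 2 on tape 1 is $!$. An \emph{answer} is a round in which the symbol of Player 1 on tape 2 is $!$. On each tape, $\cD$ reads both letters of a round before using them. It has two modes.

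\smallskip
\emph{Checking.} First $\cD$ verifies that $y$ begins with the fixed word $\#B_0$ and that $z$ begins with $\#$. It then repeatedly runs $P_1$ on the next block of $z$, using the two bits of the round of the preceding marker, and verifies that the output agrees with the next symbols of $y$. It blocks if there is a discrepancy or if $P_1$ blocks. It visits an accepting state exactly when it reads a symbol of $y$ carrying $\qo$.

Suppose that $y=z$. By induction on the blocks, checking goes on forever iff $y=h(x)$. In that case it reads both tapes entirely, and it accepts iff $x\in A$.

\smallskip
\emph{Auditing.} As soon as $\cD$ reads a challenge on tape 1 or an answer on tape 2, it stops checking. It advances the other head until it has found both the first challenge $i$ and the first answer $j$. Let $s$ be the symbol of Player 2 on tape 2 in round $j$. The audit is \emph{passed} if
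$$j\geq 2,\qquad y(i)=z(j-1),\qquad y(i+2)=s .$$
This can be verified with finite memory, by always remembering the previous symbol of $z$ and by reading two more rounds on tape 1. No accepting state is visited during the audit. If it is passed, $\cD$ reads the two tapes alternately forever in accepting states. If one of the conditions fails, $\cD$ blocks.

\smallskip
We now give the routines. Whatever they leave unspecified is filled in with a fixed symbol of $\Lambda$ and with the bit $0$.

Until she is challenged, Player 1 writes the symbol $h(x)(p)$ on both tapes in round $p$. She can do so by (H2). If the first challenge occurs in round $i$, she answers in round $i+1$. In round $i+2$ she copies onto tape 1 the symbol which Player 2 wrote on tape 2 in round $i+1$.

Suppose that she follows this routine and that $x\in A$. If there is no challenge, then $y=z=h(x)$ and $\cD$ accepts. If the first challenge is $i$, then $y$ and $z$ agree with $h(x)$ up to round $i$. So checking proceeds without blocking until $\cD$ reads round $i$ on tape 1 or round $i+1$ on tape 2. The audit finds $j=i+1$ and is passed.

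Player 2 challenges at most once. He does so in the first round $i$ with $y(i)\neq z(i)$, provided that no round up to and including $i$ is an answer. If he has challenged in round $i$ and the first answer comes in a round $j\geq i+2$, he writes on tape 2 in round $j$ a symbol different from $y(i+2)$. That symbol of Player 1 has already been written when he moves.

Suppose that he follows this routine and that $\cD$ accepts. If he challenged in round $i$, then $\cD$, which reads all of tape 1, has passed an audit, and $j>i$. But $j=i+1$ violates $y(i)=z(j-1)$, and $j\geq i+2$ violates $y(i+2)=s$. So he never challenges, and no audit can be passed. Hence $\cD$ checks forever and reads both tapes entirely, which shows that there is no answer either. By his routine, $y=z$. Therefore $y=h(x)$ and $x\in A$.

Both hypotheses of Lemma \ref{routine} are satisfied, and the theorem follows.
\end{proof}

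\begin{Rem}
Both alphabets can be taken to be $\{0,1\}$. Replace each round by $2c$ rounds, for a large enough $c$. In the first $c$ of them only the letters of Player 1 are taken into account, and on each tape they code her letter through a fixed surjection. The last $c$ rounds do the same for Player 2. The new game is equivalent to the old one, and the automaton remains deterministic.
\end{Rem}

We can now answer the questions from the last section of \cite{Fin16}.

\begin{theorem}\label{det2}
\begin{enumerate}
\item It is $\Sigma_1^1$-complete to decide, for a deterministic 2-tape B\"uchi automaton $\cD$, whether Player 1 has a winning strategy in $G(L(\cD))$.
\item There is such an automaton $\cD$ for which Player 1 has a winning strategy, but no hyperarithmetical one. In particular, no finite transducer, pushdown transducer or Turing machine implements a winning strategy in this game.
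\end{enumerate}
\end{theorem}

\begin{proof}
The plays consistent with a strategy $\sigma$ of Player 1 form a compact set. So $\sigma$ is winning iff for every $n$ there is an $r$ with the following property: on the first $r$ rounds of each such play, $\cD$ reads at least $n$ letters of each tape and makes at least $n$ visits to accepting states. This condition is arithmetical in $\sigma$, so the problem is in $\Sigma_1^1$.

For a primitive recursive tree $T\subseteq\mathbb{N}^\star$, let $A_T$ be the set of words $x$ such that
$$x(1)x(3)x(5)\cdots=0^{n_1}1\,0^{n_2}1\cdots$$
for some infinite branch $(n_1,n_2,\ldots)$ of $T$. This set is $\Pi_2^0$, uniformly in $T$. Player 1 wins $G(A_T)$ iff $T$ has an infinite branch, and each of her winning strategies computes such a branch. By theorems of Kleene (see \cite[Chapter 16]{Rog67}), the existence of an infinite branch is a $\Sigma_1^1$-complete problem, and some primitive recursive tree has infinite branches but no hyperarithmetical one. Both statements now follow from Theorem \ref{det}.
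\end{proof}

\section{Concluding remarks}

For games specified by 2-tape automata, the full strength of $0^\sharp$ is reached with one state, binary alphabets and two erasing transitions. With a unary alphabet, or with one erasing transition fewer, determinacy is provable in ZFC. For deterministic automata determinacy is provable as well, but the winner and the winning strategies are as complicated as for arbitrary $\Pi_2^0$ games on the Cantor space.

We have not tried to minimize the total number of pairs in $R_\sharp$. Neither do our results give a one-state version of the theorem of \cite{Fin16} on Wadge games. Our set $R^\om$ contains plays in which neither player follows the routine. These plays do not affect the winner, but they may raise the Wadge degree. Is the determinacy of all Wadge games between relations of $\ONE$ also equivalent to $\Det(\Sigma_1^1)$?

\end{document}
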